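\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb T^3}
\newcommand{\R}{\mathbb R}
\newcommand{\Fc}{\mathcal F^c}

\title[Mono-atomic disintegration from Birkhoff's theorem]
{Mono-atomic disintegration for derived from Anosov diffeomorphisms
via Birkhoff's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ponce, Tahzibi and Var\~ao proved that if volume disintegrates atomically along
the center foliation of a conservative accessible derived from Anosov
diffeomorphism of $\T$, then there is just one atom per leaf. We give a short
proof, by applying Birkhoff's theorem to two explicit functions. The same method
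proves their theorem that a center exponent of sign opposite to that of the
linearization forces one atom per leaf. We use no Markov partitions, entropy or
Pesin theory.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $f$ be a diffeomorphism of $\T$ whose derivative preserves a splitting
$E^s\oplus E^c\oplus E^u$ into continuous line bundles. We call $f$ (absolutely)
\textbf{partially hyperbolic} if, for some Riemannian metric and some constants
$a<1<b$,
\[
\|Df|_{E^s(x)}\|<a<\|Df|_{E^c(x)}\|<b<\|Df|_{E^u(x)}\|\qquad\text{for all }x\in\T .
\]
It is \textbf{derived from Anosov} (DA) if moreover its linearization $A$, the
matrix by which it acts on $\pi_1(\T)=\mathbb Z^3$, is hyperbolic. Volume is
denoted by $m$. Volume preserving diffeomorphisms are taken to be $C^{1+\alpha}$,
as the ergodicity theorems used here and in \cite{PTV} require.

The bundle $E^c$ of a DA diffeomorphism is tangent to a foliation $\Fc$ by lines.
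Center foliations can be very far from absolutely continuous: in the examples of
Katok \cite{Mi} and of Ruelle and Wilkinson \cite{RW}, a set of full volume meets
each leaf in finitely many points. Those examples have compact leaves. On a line
there is room for infinitely many atoms, but the main theorem of Ponce, Tahzibi
and Var\~ao \cite{PTV} says that there is only one.

\begin{thmA}[\cite{PTV}]
Suppose that $f$ is an accessible, volume preserving DA diffeomorphism of $\T$
and that $m$ has atomic disintegration along $\Fc$. Then some Borel set of full
volume meets every center leaf in at most one point.
\end{thmA}

\begin{remark}
As in \cite{PTV}, accessibility serves only to make $f^2$ ergodic. By a later
theorem of Gan and Shi \cite{GS} it can be omitted.
\end{remark}

Their second theorem provides diffeomorphisms with atomic disintegration. We
prove it too, and name the set of full volume.

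\begin{thmB}[\cite{PTV}]
Suppose that $f$ is a volume preserving DA diffeomorphism of $\T$, that $A$ has
two expanding eigenvalues, and that the center Lyapunov exponent $\lambda^c(x)$
of $f$ is negative for $m$-almost every $x$. Then $m$ has atomic disintegration
along $\Fc$, with one atom per leaf. In fact, the basin of $m$ for $f^{-2}$ has
full volume and meets every center leaf in at most one point.
\end{thmB}

\subsection{Earlier proofs and the present one}

The proof of Theorem A in \cite{PTV} pulls back a Markov partition of $A$ by the
semi-conjugacy $h$. It follows the conditional measures under iteration to show
that all atoms have equal weight, bounds the number of atoms on a whole leaf, and
then singles out the first atom. Theorem B is reduced to Theorem A by building a
measurable partition out of Pesin stable manifolds and adapting the argument of
\cite{RW}. Crisostomo and Tahzibi \cite{CT} use the Markov argument for
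equilibrium states, after first disintegrating along the fibers of $h$. Viana and
Yang \cite{VY} take a different route. Using Ledrappier--Young theory, they show
that along a uniformly expanding foliation atomicity, mono-atomicity and zero
partial entropy are equivalent. Tahzibi and Zhang \cite{TZ} apply this to $A$ and
then study conditional measures on the fibers of $h$, in order to treat measures
with zero center exponent.

The proof below compares just two points of a leaf. An elementary inequality,
\eqref{eq:key}, bounds their distance by the increment of one continuous function
$u$, plus a term that decays geometrically under iteration. So two points with
the same Birkhoff average of $u$ are close most of the time. This is impossible
if the disintegration is atomic, and also if the center exponent has the wrong
sign. There is no finiteness step, and we never ask how conditional measures
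transform under $f$ or what the fibers of $h$ look like. The proof of Theorem B
uses neither Theorem A nor conditional measures. The dynamical results we quote
are the background results already assumed in \cite{PTV}, together with \cite{GS}
to cover Theorem B below class $C^2$.

The ingredients have precedents. The function $u$ comes from averaging along
orbits, a device of Fuller \cite{Fu} that Hammerlindl \cite{Ha} applied to center
leaves to construct leaf conjugacies. That ordered orbits with the same
statistics must synchronize is a familiar principle for monotone random systems;
see \cite{FGS}. Taking generic points as the set of full measure is Katok's idea
\cite{Mi}. The closest statement to our Lemma \ref{lem:mean} that we know is in
\cite{PTV2}, where suitable pairs of points on a leaf are shown to be close most
of the time. It is used there together with the almost everywhere injectivity of
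$h$, whose proof relies on mono-atomicity. Here closeness is proved first, and
mono-atomicity follows from it.

\section{Preliminaries}

\subsection{Disintegration of measures}

Let $\mu$ be a Borel probability on $\T$ and let $B$ be a compact foliated box of
$\Fc$. The \emph{conditional measures} of $\mu$ in $B$ are probabilities
$\mu^B_x$, $x\in B$, such that $\mu^B_x$ is carried by the plaque of $x$, the map
$x\mapsto\mu^B_x$ is Borel and constant on plaques, and
$\mu|_B=\int_B\mu^B_x\,d\mu(x)$. They exist and are unique almost everywhere, by
Rokhlin's theorem.

\begin{definition}
The measure $\mu$ has \emph{atomic disintegration} if, in every foliated box,
almost all conditional measures are finite or countable sums of point masses. It
has \emph{one atom per leaf} if some Borel set of full measure meets every leaf
in at most one point.
\end{definition}

Such a set meets the leaf of almost every point exactly once, and it forces
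$\mu^B_x=\delta_x$ almost everywhere. So the second property implies the first.
The set $\{x\in B:\mu^B_x(\{x\})=0\}$ contains no atom of any conditional
measure. Hence atomic disintegration implies
\begin{equation}\label{eq:atom}
\mu^B_x(\{x\})>0\qquad\text{for $\mu$-almost every }x\in B .
\end{equation}

\subsection{Background on partial hyperbolicity}\label{sub:ph}

Tildes denote lifts to $\R^3$, and $d^c$ denotes distance along center leaves.

\begin{theorem}\label{thm:geom}
Let $f$ be a $C^1$ DA diffeomorphism of $\T$.
\begin{enumerate}
\item[(a)] \textup{(\cite{BBI,Ha})} The bundle $E^c$ is orientable and uniquely
integrable, and the leaves of the resulting invariant foliation $\Fc$ are lines.
The eigenvalues of $A$ are real with distinct moduli. The middle one is called
the center eigenvalue, and its eigenline is denoted by $E^c_A$.
\item[(b)] \textup{(\cite{Ha})} There is $Q>0$ such that
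$d^c(x,y)\le Q\|x-y\|+Q$ for all $x,y\in\R^3$ on the same lifted center leaf.
\item[(c)] \textup{(\cite{Fr})} There is a continuous map $\tilde h:\R^3\to\R^3$
such that $\tilde h\circ\tilde f=A\circ\tilde h$ and $\tilde h-\mathrm{id}$ is
$\mathbb Z^3$-periodic.
\item[(d)] \textup{(\cite{Ur})} The map $\tilde h$ sends each lifted center leaf
into a line parallel to $E^c_A$.
\end{enumerate}
\end{theorem}

The diffeomorphism $f$ is \textbf{accessible} if any two points are joined by a
finite chain of arcs, each tangent to $E^s$ or to $E^u$. Its center exponent is
$\lambda^c(x)=\lim_{n\to\infty}\frac1n\log\|Df^n|_{E^c(x)}\|$.

\begin{theorem}\label{thm:erg}
Let $f$ be a volume preserving DA diffeomorphism of $\T$. If $f$ is accessible,
or if $\lambda^c\neq0$ almost everywhere, then $m$ is ergodic for $f^2$, and
hence for $f^{-2}$.
\end{theorem}

In the accessible case $f$ even has the Kolmogorov property
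\cite[Corollary 0.4]{BW}. The second case is the result of \cite{HU} applied to
$f^2$, when $f$ is $C^2$. Both cases follow from \cite[Corollary 1.2]{GS}, which
says that every $C^{1+\alpha}$ volume preserving DA diffeomorphism of $\T$ is
ergodic.

\section{Proof of results}

Let $g$ be the one of the maps $f^2$, $f^{-2}$ whose linearization has center
eigenvalue $\theta\in(0,1)$. For a function $\psi$ write
$S_n\psi=\sum_{k=0}^{n-1}\psi\circ g^k$. Orient $E^c$, and let $\phi_t$ be the
continuous flow that moves along center leaves at unit speed.

\subsection{Atomic disintegration is mono-atomic}

Theorem A rests on two lemmas. The first involves no measure and the second no
dynamics.

\begin{lemma}\label{lem:mean}
There is a continuous function $u:\T\to\R$ with the following property. If $x$
and $y$ lie on one center leaf, and $\frac1nS_nu(x)$ and $\frac1nS_nu(y)$
converge to the same limit, then
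\begin{equation}\label{eq:mean}
\lim_{n\to\infty}\frac1n\sum_{k=0}^{n-1}d^c(g^kx,g^ky)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Take a unit vector $e\in E^c_A$. By (c) and (d) of Theorem \ref{thm:geom}, the
formula
\[
\tilde h(\tilde\phi_t\tilde x)-\tilde h(\tilde x)=c(x,t)\,e
\]
defines a continuous function $c$ on $\T\times\R$, and
\begin{equation}\label{eq:cocycle}
c(\phi_sx,t)=c(x,s+t)-c(x,s).
\end{equation}
By (b), $|c(x,t)|\ge |t|/Q-1-2\sup\|\tilde h-\mathrm{id}\|$. Since $\T$ is
connected, we can choose the sign of $e$ so that $c(x,t)\to+\infty$ uniformly in
$x$ as $t\to+\infty$. Then $c(x,-t)=-c(\phi_{-t}x,t)\to-\infty$.

Write $g^k(\phi_sx)=\phi_{s_k}(g^kx)$. The semi-conjugacy equation gives
\begin{equation}\label{eq:contract}
c(g^kx,s_k)=\theta^k c(x,s).
\end{equation}
The map $s\mapsto s_k$ is a homeomorphism of $\R$ fixing $0$. Letting
$s\to+\infty$ in \eqref{eq:contract} shows that it is increasing. So $s_k\ge0$
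when $s\ge0$.

Fix $T>0$ such that $c(x,T)\ge1$ for all $x$, and put
\[
u(x)=\int_0^Tc(x,t)\,dt .
\]
For $s\ge0$, two applications of \eqref{eq:cocycle} give
\begin{align*}
u(\phi_sx)-u(x)+T\,c(x,s)
&=\int_s^{s+T}c(x,t)\,dt-\int_0^Tc(x,t)\,dt\\
&=\int_0^s\bigl(c(x,t+T)-c(x,t)\bigr)\,dt
=\int_0^sc(\phi_tx,T)\,dt .
\end{align*}
The last integrand is at least $1$, so
\begin{equation}\label{eq:key}
s\le u(\phi_sx)-u(x)+T\,c(x,s)\qquad(x\in\T,\ s\ge0).
\end{equation}

Now let $x,y$ be as in the statement. By symmetry we may assume $y=\phi_sx$ with
$s\ge0$, so that $d^c(g^kx,g^ky)=s_k$. Apply \eqref{eq:key} to the pairs
$(g^kx,s_k)$, use \eqref{eq:contract}, and add:
\[
\sum_{k=0}^{n-1}s_k\le S_nu(y)-S_nu(x)+\frac{T\,|c(x,s)|}{1-\theta}.
\]
The right side is $o(n)$.
\end{proof}

\begin{lemma}\label{lem:sep}
Let $\mu$ be a Borel probability with atomic disintegration. There are $\delta>0$
and a Borel set $K$ with $\mu(K)>3/4$ such that $d^c(x,y)>\delta$ for any two
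distinct points $x,y\in K$ on the same center leaf.
\end{lemma}

\begin{proof}
Fix a finite family of foliated boxes whose interiors cover $\T$. Let
$J_\delta(x)=\{\phi_tx:0<|t|\le\delta\}$, and let $K_\delta$ be the set of points
$x$ such that
\[
\mu^B_x(\{x\})>\mu^B_x(J_\delta(x))
\]
for every box $B$ of the family that contains $x$. Both sides are Borel functions
of $x$, so $K_\delta$ is Borel. As $\delta\downarrow0$ the sets $J_\delta(x)$
decrease to the empty set. By \eqref{eq:atom}, the sets $K_\delta$ therefore
increase to a set of full measure.

Take $K=K_\delta$, with $\delta$ so small that $\mu(K)>3/4$ and that every center
arc of length at most $\delta$ lies in a plaque of one of the boxes. Suppose that
$x,y\in K$ and $0<d^c(x,y)\le\delta$. In some box, $x$ and $y$ have the same
conditional measure $\nu$. Since $y\in J_\delta(x)$ and $x\in J_\delta(y)$, we get
$\nu(\{x\})>\nu(\{y\})>\nu(\{x\})$, which is absurd.
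\end{proof}

\begin{proof}[Proof of Theorem A]
Take $u$ from Lemma \ref{lem:mean}, and $K$, $\delta$ from Lemma \ref{lem:sep}
with $\mu=m$. By Theorem \ref{thm:erg} and Birkhoff's theorem, the Borel set
\[
G=\Bigl\{x:\ \tfrac1nS_nu(x)\to\textstyle\int u\,dm\ \text{ and }\
\tfrac1nS_n\mathbf 1_K(x)\to m(K)\Bigr\}
\]
has full volume. Suppose that two distinct points $x,y\in G$ lie on one center
leaf. Each orbit visits $K$ with frequency greater than $3/4$. Hence the times
$k$ at which both $g^kx$ and $g^ky$ belong to $K$ have lower density at least
$1/2$. At these times $d^c(g^kx,g^ky)>\delta$, which contradicts \eqref{eq:mean}.
\end{proof}

\subsection{Negative center exponent}

Under the hypotheses of Theorem B we have $g=f^{-2}$. The \emph{basin} of $m$ for
$g$ is the Borel set of points $x$ such that $\frac1nS_n\psi(x)\to\int\psi\,dm$
for every continuous function $\psi$.

\begin{proof}[Proof of Theorem B]
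The basin has full volume by Theorem \ref{thm:erg} and Birkhoff's theorem. The
function $\psi(x)=\log\|Dg|_{E^c(x)}\|$ is continuous. Since $E^c$ is
one-dimensional,
\[
\chi:=\int\psi\,dm=-2\int\lambda^c\,dm>0 .
\]
As $\psi$ is uniformly continuous and bounded, there is $L>0$ such that
\[
\psi(\phi_tz)\ge\psi(z)-\chi/2-Lt\qquad(z\in\T,\ t\ge0).
\]

Suppose that $x$ and $y=\phi_sx$, with $s>0$, both belong to the basin. Put
$s_k=d^c(g^kx,g^ky)>0$, so that $g^ky=\phi_{s_k}(g^kx)$ as before. Then
\[
s_{k+1}=\int_0^{s_k}e^{\psi(\phi_tg^kx)}\,dt
\ge s_k\exp\bigl(\psi(g^kx)-\chi/2-Ls_k\bigr),
\]
and therefore
\[
\frac1n\log\frac{s_n}{s_0}\ge\frac1nS_n\psi(x)-\frac\chi2-\frac Ln\sum_{k=0}^{n-1}s_k .
\]
Lemma \ref{lem:mean} applies to $x$ and $y$, so the right side tends to
$\chi/2>0$. Thus $s_n$ grows exponentially. But \eqref{eq:mean} also gives
$s_n=o(n)$, a contradiction. So the basin meets each center leaf at most once.
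\end{proof}

\begin{remark}
The two proofs use only that $f$ is $C^1$ and that the measure is invariant and
ergodic for a power $g$ of $f$ whose linearization has center eigenvalue in
$(0,1)$. In particular, the proof of Theorem A applies to the measure of maximal
entropy, which is ergodic for $f^2$ by the uniqueness theorem of \cite{Ur} applied
to $f^2$. This gives the statement on mono-atomicity of that measure in
\cite{PTV}.

More generally, let $\mu$ be any $f$-ergodic probability with atomic
disintegration. It is the average of two $f^2$-ergodic probabilities, possibly
equal. Each gives mass greater than $1/2$ to the set $K$ of Lemma \ref{lem:sep},
and this suffices for simultaneous visits to $K$ to have positive lower density.
Hence a set of full $\mu$-measure meets every center leaf in at most two points.
If the center eigenvalue of $A$ is positive, we may take $g=f$ or $g=f^{-1}$, and
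the bound is one. The same bounds appear in \cite{TZ} for measures with zero
center exponent.
\end{remark}

\end{document}
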